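\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\Dir}{\mathcal{D}}

\title[An elementary approach to $\mathcal{H}(b)=\mathcal{D}_\mu$]{Infinitely supported Dirichlet spaces as de Branges--Rovnyak spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a one-component inner function and let $b=(1+u)/2$. Bellavita, Dellepiane, Hartmann and Mashreghi determined all measures $\mu$ for which the de Branges--Rovnyak space $\mathcal{H}(b)$ equals the harmonically weighted Dirichlet space $\mathcal{D}_\mu$. We give a short proof of their theorem. Its main step solves the equation $g-T_{\bar u}g=f$, for $f\in\mathcal{D}_\mu$, by an explicit orthogonal series. The proof requires no singular integral estimate, no Cauchy duality, no corona theorem and no lower bound for the potential of $\mu$. It also extends the characterization to every inner function $u$.
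\end{abstract}

\maketitle

\section{Introduction}

This article concerns the coincidence of two kinds of Hilbert spaces contained in the Hardy space $H^2$ of the unit disk $\D$: the spaces $\Hb$ of de Branges and Rovnyak \cite{dBR}, and Richter's harmonically weighted Dirichlet spaces $\Dir_\mu$ \cite{Richter}. Sarason \cite{Sarason97} proved in 1997 that $\Dir_\mu$ is an $\Hb$ space when $\mu$ is a point mass. No other measure gives equality of norms \cite{CGR}. If equivalent norms are allowed, then all finitely supported measures occur, as Costara and Ransford showed \cite{CR}; see also \cite{DPT}.

Infinite supports were reached in 2025 by Bellavita, Dellepiane, Hartmann and Mashreghi \cite{BDHM}, who characterized the equality $\Hb=\Dir_\mu$ for $b=(1+u)/2$ with $u$ a one-component inner function. They obtain $\Hb\subset\Dir_\mu$ from an $L^2$ bound for the Cauchy transform of a Clark measure, which rests on Tolsa's $T(1)$ theorem \cite{Tolsa} and on Bessonov's description of such measures \cite{Bessonov}. For the opposite inclusion they combine a criterion of Malman and Seco \cite{MS}, Luo's description of the Cauchy dual of $\Dir_\mu$ \cite{Luo22}, Volterra operators with BMOA symbols, and a lower bound for the potential $V_\mu$ drawn from two further lemmas of \cite{Bessonov}.

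A criterion for arbitrary symbols has since been found \cite[Theorem 1.3]{BDL}. We know that work only through Luo's note \cite{Luo26}, which extends it to measures on the closed disk. In Luo's formulation, $\Hb=\Dir_\mu$ exactly when $b$ is non-extreme and its Pythagorean mate $a$ satisfies $\inf_\D(|a|+|b|)>0$ and $|a|^2(1+V_\mu)\asymp1$ on $\D$. Sufficiency is proved by identifying both spaces with the range of the Toeplitz operator $T_{\bar a}$. The lower bound for the potential is a hypothesis of this criterion. To recover the theorem of \cite{BDHM} from it, one must still prove that bound, and also determine the form of $\mu$.

We give a direct proof of the theorem of \cite{BDHM} which uses no result from that paper or from \cite{BDL,Luo26}. As in the last two works, we start from the classical identity $\Hb=T_{\bar a}H^2$. The new step is an explicit preimage under $T_{\bar a}$ for each $f\in\Dir_\mu$. Its norm is controlled by the \emph{upper} bound for the potential, so that a single inequality yields both inclusions and the lower bound never has to be proved.

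Our notation is as follows. We write $m$ for normalized Lebesgue measure on $\T=\partial\D$, and $\|\cdot\|$ for the norm of $L^2(m)$ and of $H^2$. For $\varphi\in L^\infty(m)$, the function $T_\varphi h$ is the orthogonal projection of $\varphi h$ onto $H^2$, and $S^*=T_{\bar z}$. Recall that $T_{\bar\varphi}T_{\bar\psi}=T_{\overline{\varphi\psi}}$ for $\varphi,\psi\in H^\infty$. Measures are finite positive Borel measures on $\T$, inner functions are nonconstant, and boundary values are radial limits. Finally, $A\lesssim B$ stands for $A\le CB$ with a constant $C$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

\section{Main results}

The potential of a measure $\mu$ is
\[
V_\mu(z)=\int_\T\frac{d\mu(\xi)}{|z-\xi|^2},\qquad z\in\overline{\D},
\]
so that $(1-|z|^2)V_\mu(z)$ is the Poisson integral of $\mu$. The Clark measure of an inner function $u$ is the singular measure $\sigma$ determined by
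\begin{equation}\label{E:clark}
\frac{1-|u(z)|^2}{|1-u(z)|^2}=(1-|z|^2)V_\sigma(z),\qquad z\in\D.
\end{equation}
We call a measure \emph{discrete} if it is carried by its atoms. Throughout, $b=(1+u)/2$. The Pythagorean mate of $b$ is $a=\gamma(1-u)/2$, with $\gamma\in\T$ chosen to make $a(0)$ positive. The theorem to be proved is the following.

\begin{theorem}[Bellavita--Dellepiane--Hartmann--Mashreghi \cite{BDHM}]\label{T:main}
Suppose that $u$ is a one-component inner function, that is, the set $\{z\in\D:|u(z)|<\epsilon\}$ is connected for some $\epsilon\in(0,1)$. Denote by $\{\zeta_n\}_n$ the solutions of $u(\zeta)=1$ on $\T$. A measure $\mu$ satisfies $\Hb=\Dir_\mu$ if and only if
\begin{equation}\label{E:masses}
\mu=\sum_n\mu_n\delta_{\zeta_n},\qquad\text{with}\quad \mu_n\asymp\frac1{|u'(\zeta_n)|^2}\quad\text{uniformly in }n,
\end{equation}
and
\begin{equation}\label{E:potential}
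\sup_{z\in\D}|a(z)|^2V_\mu(z)<\infty.
\end{equation}
\end{theorem}

The one-component hypothesis serves only to guarantee that $\sigma$ is discrete and that the points $\zeta_n$ are its atoms. One further paragraph then gives the result for all inner functions.

\begin{theorem}\label{T:general}
Let $u$ be any inner function, and let $\{\zeta_n\}_n$ be the atoms of its Clark measure $\sigma$. Then $\Hb=\Dir_\mu$ if and only if $\sigma$ is discrete and $\mu$ satisfies \eqref{E:masses} and \eqref{E:potential}.
\end{theorem}

Section \ref{S:prelim} states the classical facts that we use. The proof of Theorem \ref{T:main} occupies Sections \ref{S:nec} to \ref{S:DinH}: first the necessity of the conditions, then the two embeddings. Section \ref{S:general} contains the proof of Theorem \ref{T:general}, and an example which it covers but Theorem \ref{T:main} does not.

\section{Preliminaries}\label{S:prelim}

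\subsection{De Branges--Rovnyak spaces}
The space $\Hb$ is the range of $(I-T_bT_b^*)^{1/2}$; see \cite{SarasonBook}. Put
\[
T=T_{\bar u},\qquad K_u=H^2\ominus uH^2=\ker T,
\]
and let $P$ be the orthogonal projection of $H^2$ onto $K_u$. Since $T^*$ is the isometry of multiplication by $u$, we have $TT^*=I$ and $Ph=h-uTh$. The Wold decomposition $H^2=\bigoplus_{j\ge0}u^jK_u$ reads
\begin{equation}\label{E:wold}
h=\sum_{j\ge0}u^jPT^jh,\qquad \|h\|^2=\sum_{j\ge0}\|PT^jh\|^2,\qquad h\in H^2.
\end{equation}
For another use of this decomposition in $\Hb$ spaces, see \cite[Section 5]{TZ}. The next lemma is a case of the known identity $\Hb=T_{\bar a}H^2$ for corona pairs \cite{SarasonBook}, and it can be checked directly.

\begin{lemma}\label{L:range}
The operator $I-T$ maps $H^2$ bijectively onto $\Hb$.
\end{lemma}

\begin{proof}
If $Th=h$, all terms of the second series in \eqref{E:wold} are equal, so $h=0$. Next, using $T^*T=I-P$, $TT^*=I$ and $TP=0$, we find
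\[
4(I-T_bT_b^*)=2I-T-T^*+P=(I-T)(I+P)(I-T)^*.
\]
This is $BB^*$ for $B=(I-T)(I+P)^{1/2}$. By polar decomposition, $(BB^*)^{1/2}$ and $B$ have the same range. As $I+P$ is invertible, that range is $(I-T)H^2$.
\end{proof}

\subsection{Harmonically weighted Dirichlet spaces}
For $f\in H^2$, let
\[
\Dir_\mu(f)=\frac1\pi\int_\D|f'(z)|^2(1-|z|^2)V_\mu(z)\,dA(z),
\]
where $dA$ is area measure. The functions with $\Dir_\mu(f)<\infty$ form the Hilbert space $\Dir_\mu$, normed by $\|f\|_{\Dir_\mu}^2=\|f\|^2+\Dir_\mu(f)$. We write $\Dir_\zeta$ when $\mu=\delta_\zeta$. By Tonelli's theorem, $\Dir_\mu(f)=\int_\T\Dir_\zeta(f)\,d\mu(\zeta)$.

We use the formula of Richter and Sundberg \cite{RS}; see also \cite[Chapter 7]{Primer}. It says that $f\in\Dir_\zeta$ if and only if $f=c+(z-\zeta)q$ with $c\in\mathbb{C}$ and $q\in H^2$, and that in this case $c=f(\zeta)$ and $\Dir_\zeta(f)=\|q\|^2$. We write $q=Q_\zeta f$. Since the kernel of $S^*$ consists of the constants, we have, for $f,q\in H^2$,
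\begin{equation}\label{E:Q}
f\in\Dir_\zeta\ \text{ and }\ Q_\zeta f=q\quad\Longleftrightarrow\quad S^*f=(I-\zeta S^*)q.
\end{equation}
As $T$ commutes with $S^*$, it follows that
\begin{equation}\label{E:commute}
T^jf\in\Dir_\zeta\quad\text{and}\quad Q_\zeta T^jf=T^jQ_\zeta f,\qquad f\in\Dir_\zeta,\ j\ge0.
\end{equation}

\subsection{Clark measures}
The facts in this subsection hold for every inner function; see \cite[Chapter 9]{CMR} and \cite[Chapter 11]{GMR}. The measure $\sigma$ is carried by $\{\zeta\in\T:u(\zeta)=1\}$. Its atoms $\zeta_n$ are the points of this set at which $u$ has a finite angular derivative, and their masses are $\sigma_n=1/|u'(\zeta_n)|$. Let
\[
F(z)=\int_\T\frac{d\sigma(\xi)}{1-\bar\xi z},\qquad z\in\D.
\]
By \eqref{E:clark}, the function $1/(1-u)-F$ has constant real part, so it is constant. Since $|1-u|\le2$, this gives
\begin{equation}\label{E:F}
|1-u|^{-2}\asymp1+|F|^2\qquad\text{on }\D.
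\end{equation}

Clark's theorem \cite{Clark} states that
\[
W\varphi(z)=(1-u(z))\int_\T\frac{\varphi(\xi)}{1-\bar\xi z}\,d\sigma(\xi)
\]
defines a unitary operator from $L^2(\sigma)$ onto $K_u$. Moreover, $W\varphi$ has radial limit $\varphi(\zeta_n)$ at each atom. The indicator functions of the atoms are mapped to the pairwise orthogonal functions
\begin{equation}\label{E:en}
e_n(z)=\sigma_n\frac{1-u(z)}{1-\bar\zeta_nz},\qquad \|e_n\|^2=\sigma_n,
\end{equation}
and $\langle h,e_n\rangle=\sigma_nh(\zeta_n)$ for $h\in K_u$. The system $\{e_n\}_n$ is complete in $K_u$ if and only if $\sigma$ is discrete, and then
\begin{equation}\label{E:expansion}
h=\sum_nh(\zeta_n)e_n,\qquad h\in K_u.
\end{equation}
We set
\[
\nu=\sum_n\sigma_n^2\,\delta_{\zeta_n}.
\]
Thus condition \eqref{E:masses} means that $C^{-1}\nu\le\mu\le C\nu$ for some $C>0$.

\subsection{One-component inner functions}\label{S:onecomp}
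We need one property of this class, due to Aleksandrov \cite[Theorem 1.11]{Aleksandrov}: if $u$ is one-component, $\zeta\in\T$ and $|u(r\zeta)|\to1$ as $r\to1$, then $u$ extends analytically to a neighborhood of $\zeta$. In particular, every solution of $u(\zeta)=1$ is an atom of $\sigma$. Hence $\sigma$ is discrete, and its atoms are the points $\zeta_n$ of Theorem \ref{T:main}.

\section{Proof of Theorem \ref{T:main}: Necessary conditions}\label{S:nec}

We test the equality of spaces on Cauchy kernels, as Costara and Ransford do in \cite{CR}. We then identify $\mu$ by the computation behind Wiener's theorem on the atoms of a measure.

\begin{proposition}\label{P:nec}
Let $u$ be an inner function. If $\Hb=\Dir_\mu$, then \eqref{E:masses} and \eqref{E:potential} hold.
\end{proposition}

\begin{proof}
By Lemma \ref{L:range} and the closed graph theorem, $I-T$ is an isomorphism of $H^2$ onto $\Dir_\mu$. The kernels $c_w(z)=(1-\bar wz)^{-1}$ satisfy
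\[
(I-T)c_w=\big(1-\overline{u(w)}\big)c_w,\qquad Q_\zeta c_w=\frac{\bar w}{1-\bar w\zeta}\,c_w.
\]
Therefore the relation $\|(I-T)c_w\|_{\Dir_\mu}\asymp\|c_w\|$ becomes
\begin{equation}\label{E:test}
|1-u(w)|^2\big(1+|w|^2V_\mu(w)\big)\asymp1,\qquad w\in\D.
\end{equation}
This proves \eqref{E:potential}, because $V_\mu$ is bounded for $|w|\le1/2$.

By \eqref{E:test} and \eqref{E:F}, the measures
\[
(1-r^2)\big(1+r^2V_\mu(r\xi)\big)\,dm(\xi)\quad\text{and}\quad(1-r^2)\big(1+|F(r\xi)|^2\big)\,dm(\xi)
\]
are comparable, with constants independent of $r\in(0,1)$. As $r\to1$, the first tends weak-$*$ to $\mu$, since $(1-r^2)V_\mu(r\xi)$ is the Poisson integral of $\mu$. For the second, expanding $F$ in its Taylor series gives, for each integer $k\ge0$,
\[
(1-r^2)\int_\T\bar\xi^{\,k}|F(r\xi)|^2\,dm(\xi)
=r^k\iint_{\T\times\T}\bar\zeta^{\,k}\,\frac{1-r^2}{1-r^2\bar\zeta\eta}\,d\sigma(\zeta)\,d\sigma(\eta).
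\]
The fraction has modulus at most $1$ and tends to the indicator function of the diagonal $\zeta=\eta$. By dominated convergence, the right side tends to $\sum_n\sigma_n^2\bar\zeta_n^{\,k}=\int_\T\bar\zeta^{\,k}\,d\nu$. Negative $k$ follow by conjugation, and $k=0$ bounds the total masses. So the second measure tends weak-$*$ to $\nu$. In the limit we get $C^{-1}\nu\le\mu\le C\nu$, which is \eqref{E:masses}.
\end{proof}

\section{Proof of Theorem \ref{T:main}: The embedding $\Hb\hookrightarrow\Dir_\mu$}\label{S:HinD}

In this section and the next, we assume that $\sigma$ is discrete and that \eqref{E:masses} and \eqref{E:potential} hold. Then $\Dir_\mu=\Dir_\nu$, and
\[
M:=\sup_\D\sum_n|e_n|^2=\sup_\D|1-u|^2V_\nu<\infty.
\]
In particular, each $e_n$ is bounded. Taking radial limits in the partial sums, we see that $\sum_n|e_n|^2\le M$ almost everywhere on $\T$. Hence
\begin{equation}\label{E:key}
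\sum_n\|e_nh\|^2\le M\|h\|^2,\qquad h\in H^2.
\end{equation}

The first embedding follows by factoring $I-T$ at each atom. This is in the spirit of \cite{Sarason97} and may overlap with the argument of \cite{BDL}; we claim no novelty for it.

\begin{proposition}\label{P:HinD}
If $g\in H^2$ and $f=(I-T)g$, then $\Dir_\nu(f)\le M\|g\|^2$.
\end{proposition}

\begin{proof}
By \eqref{E:en} we have $\sigma_n(1-u)=(1-\bar\zeta_nz)e_n$, and so $\sigma_n(I-T)=(I-\zeta_nS^*)T_{\bar e_n}$. Thus
\[
\sigma_nS^*f=(I-\zeta_nS^*)S^*T_{\bar e_n}g.
\]
By \eqref{E:Q}, $f\in\Dir_{\zeta_n}$ and $\sigma_nQ_{\zeta_n}f=S^*T_{\bar e_n}g$. Now \eqref{E:key} gives
\[
\Dir_\nu(f)=\sum_n\|S^*T_{\bar e_n}g\|^2\le\sum_n\|e_ng\|^2\le M\|g\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:main}: The embedding $\Dir_\mu\hookrightarrow\Hb$}\label{S:DinH}

Given $f\in\Dir_\nu$, we have to solve $(I-T)g=f$ in $H^2$. When $u(z)=z$, the Taylor coefficients of $g$ are the tails $\sum_{k\ge j}\widehat f(k)=(S^{*j}f)(1)$. The same formula works in general, with the orthogonal system $\{u^je_n\}$ in place of $\{z^j\}$.

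\begin{proposition}\label{P:DinH}
If $f\in\Dir_\nu$, then the orthogonal series
\[
g=\sum_{j\ge0}\sum_n(T^jf)(\zeta_n)\,u^je_n
\]
converges in $H^2$. Its sum satisfies $\|g\|^2\le2M\|f\|^2+2\Dir_\nu(f)$ and $(I-T)g=f$.
\end{proposition}

\begin{proof}
Fix $n$ and let $h\in\Dir_{\zeta_n}$. Multiplying $h(\zeta_n)=h-(z-\zeta_n)Q_{\zeta_n}h$ by $e_n$, we obtain
\[
h(\zeta_n)e_n=e_nh+\zeta_n\sigma_n(1-u)Q_{\zeta_n}h.
\]
Apply $P$, which fixes $e_n$ and annihilates $uH^2$. Since $e_n(h-Ph)\in uH^2$, the result is
\[
h(\zeta_n)e_n=P(e_nPh)+\zeta_n\sigma_nPQ_{\zeta_n}h.
\]
Taking norms gives
\[
\sigma_n|h(\zeta_n)|^2\le2\|e_nPh\|^2+2\sigma_n^2\|PQ_{\zeta_n}h\|^2.
\]
By \eqref{E:commute}, we may take $h=T^jf$, and then $Q_{\zeta_n}h=T^jQ_{\zeta_n}f$. Summing over $j$ and $n$, and using \eqref{E:key} and \eqref{E:wold}, we get
\begin{align*}
\sum_{j,n}\sigma_n|(T^jf)(\zeta_n)|^2
&\le2M\sum_j\|PT^jf\|^2+2\sum_n\sigma_n^2\sum_j\|PT^jQ_{\zeta_n}f\|^2\\
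&=2M\|f\|^2+2\Dir_\nu(f).
\end{align*}
As $\|u^je_n\|^2=\sigma_n$, this proves the convergence and the bound for $\|g\|$.

We have $Te_n=0$ and $T(u^{j+1}e_n)=u^je_n$. So the coefficient of $u^je_n$ in $(I-T)g$ is $(T^jf)(\zeta_n)-(T^{j+1}f)(\zeta_n)$. This number equals $(PT^jf)(\zeta_n)$, because $PT^jf=T^jf-uT^{j+1}f$ and $u(\zeta_n)=1$. By \eqref{E:expansion} and \eqref{E:wold},
\[
(I-T)g=\sum_{j\ge0}u^j\sum_n(PT^jf)(\zeta_n)\,e_n=\sum_{j\ge0}u^jPT^jf=f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Subsection \ref{S:onecomp}, $\sigma$ is discrete with atoms $\zeta_n$. Proposition \ref{P:nec} shows that \eqref{E:masses} and \eqref{E:potential} are necessary. If they hold, Propositions \ref{P:HinD} and \ref{P:DinH} give $(I-T)H^2=\Dir_\nu=\Dir_\mu$, and this space is $\Hb$ by Lemma \ref{L:range}.
\end{proof}

\section{Arbitrary inner functions: proof of Theorem \ref{T:general}}\label{S:general}

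\begin{proof}[Proof of Theorem \ref{T:general}]
None of the three propositions assumes that $u$ is one-component. So it remains only to show that $\Hb=\Dir_\mu$ forces $\sigma$ to be discrete, or equivalently, $\{e_n\}_n$ to be complete in $K_u$.

Let $h\in K_u$ be orthogonal to every $e_n$, so that $h(\zeta_n)=0$ for all $n$. Since $h=(I-T)h$ lies in $\Dir_\mu$ and $\mu$ satisfies \eqref{E:masses},
\[
\int_\T|h|^2V_\mu\,dm=\sum_n\mu_n\|Q_{\zeta_n}h\|^2=\Dir_\mu(h)<\infty.
\]
For $\xi,\zeta\in\T$ we have $|r\xi-\zeta|^2\ge r|\xi-\zeta|^2$, whence $rV_\mu(r\xi)\le V_\mu(\xi)$. So \eqref{E:test} gives $|1-u|^{-2}\lesssim1+V_\mu$ almost everywhere on $\T$, and $k=h/(1-u)$ belongs to $L^2(m)$. The functions $u^jh$ are pairwise orthogonal, so for every $N\ge1$,
\[
\sqrt N\,\|h\|=\|(1+u+\dots+u^{N-1})h\|=\|(1-u^N)k\|\le2\|k\|.
\]
Hence $h=0$.
\end{proof}

\subsection*{An example which is not one-component}
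Take $\zeta_n=\exp(i2^{-n})$ and $\sigma_n=8^{-n}$ for $n\ge1$, and let $u$ be an inner function with Clark measure $\sigma=\sum_n\sigma_n\delta_{\zeta_n}$. The disks $|z-\zeta_n|<2^{-n}/5$ are pairwise disjoint. So for each $z\in\D$, the numbers $t_n=\sigma_n/(1-\bar\zeta_nz)$ satisfy $|t_n|\le5\cdot4^{-n}$, with at most one exception. By \eqref{E:F},
\[
V_\nu(z)^{1/2}\le\sum_n|t_n|\le\Big|\sum_nt_n\Big|+4=|F(z)|+4\lesssim\frac1{|1-u(z)|}.
\]
Theorem \ref{T:general} therefore gives $\Hb=\Dir_\nu$.

On the other hand, $rV_\sigma(r)\le V_\sigma(1)<\infty$, so $|u(r)|\to1$ as $r\to1$, by \eqref{E:clark}. The function $u$ has no analytic extension to a neighborhood of $1$, since the zeros $\zeta_n$ of $1-u$ accumulate there. By Subsection \ref{S:onecomp}, $u$ is not one-component.

\begin{thebibliography}{99}
\bibitem{BDL}
The paper cited as reference 2 (citation key BDL) in \cite{Luo26}. Its results are quoted here from that note.
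\end{thebibliography}

\end{document}
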